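\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\title{Maximal degeneracy and constant curvature \\ on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The eigenvalues of the Laplacian on the round two-sphere have multiplicities
$1,3,5,\ldots$, and Yau has asked whether any other metric has this property.
The round metric is known to be the only such surface of revolution. In this
article we characterise it by multiplicities among all smooth metrics, using
three operators in place of one. If $\Delta+cK$, where $K$ is the Gaussian
curvature, has these multiplicities for three values of $c$, then $K$ is
constant. The multiplicities of the Hodge, Bochner and Yano Laplacians on
one-forms also suffice. In every dimension, maximal degeneracy of finitely many
operators built from the curvature singles out the symmetric spaces among simply
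connected Zoll manifolds. Yau's question for $\Delta$ alone is not settled here.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Quantum motion on a closed connected Riemannian manifold $M$ of dimension
$n\geq2$ is governed by an operator
\begin{equation}
H_c=\Delta+cV\,,\qquad
\Delta=-\frac1{\sqrt g}\,\partial_i\left(\sqrt g\,g^{ij}\partial_j\right),
\end{equation}
where $V$ is a real potential and $c$ is a real coupling constant. All metrics
and potentials are taken to be $C^\infty$. Let $m_0,m_1,\ldots$ be the
multiplicities of the distinct eigenvalues, listed in increasing order. We say
that an operator has ``spherical multiplicities'' if
\begin{equation}
\label{mult}
m_j\sim\frac{2j^{n-1}}{(n-1)!}\qquad\mbox{as } j\rightarrow\infty\,.
\end{equation}
The basic example is the Laplacian of the round sphere $S^n$, for which
$m_j=2j+1$ when $n=2$.

The classical counterpart of this degeneracy is the closing of all trajectories.
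A ``Zoll manifold'' is one whose geodesics are all closed with the same least
period, which we normalise to $2\pi$. The compact symmetric spaces of rank one
are examples, and on $S^2$ there is an infinite-dimensional family of others
\cite{Besse,Gu76}. On a Zoll manifold the large eigenvalues of $H_c$ fall into
clusters of bounded width around the points $(k+\alpha)^2$, where $k$ is an
integer and $\alpha$ is a constant \cite{We77,CdV}. The operator is ``maximally
degenerate'' if all but finitely many clusters have width zero.

Yau \cite[Problem 41]{Yau} asked whether a metric on $S^2$ whose Laplacian has
$m_j=2j+1$ must be round. Zelditch \cite{Ze96} showed that such a metric is Zoll,
and asked more generally whether only the symmetric spaces of rank one have
maximally degenerate Laplacians. The answer is affirmative for spheres of
revolution \cite{Engman,Ze96} and for the projective plane \cite{Ze96}. For a
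general Zoll surface, necessary conditions have been obtained in the form of
integrals along the geodesics \cite{Ze97,Ze14}. If the metric on $S^2$ is assumed
to be round, then maximal degeneracy forces the potential to be constant, by work
of Guillemin and Widom \cite{Gu78,Widom,Gu81}.

When the eigenvalues themselves are given, it is customary to use several natural
operators together. Patodi \cite{Patodi}, for example, recognised constant
curvature from the heat invariants of three Hodge Laplacians. The purpose of this
article is to obtain results of that kind from the multiplicities alone, with no
assumption of symmetry, analyticity or closeness to the round metric. We prove the
following statements.

\begin{itemize}
\item[(I)]
{\em Let $K$ be the Gaussian curvature of a metric on $S^2$. If $\Delta+cK$ has
spherical multiplicities for three distinct values of $c$, then the metric is
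round. The same is true if each of the Hodge, Bochner and Yano Laplacians
\begin{equation}
\label{three}
\nabla^*\nabla+K\,,\qquad\nabla^*\nabla\,,\qquad\nabla^*\nabla-K
\end{equation}
on one-forms has multiplicities $6,10,14,\ldots$, as it does on the round sphere.}

\item[(II)]
{\em For each $n$ there are finitely many scalar curvature invariants
$V_1,\ldots,V_N$ with the following properties. A simply connected Zoll manifold
of dimension $n$ on which $\Delta$ and all the $\Delta\pm V_i$ are maximally
degenerate is a compact symmetric space of rank one. If $n\neq3$, any metric on
$S^n$ for which these operators have spherical multiplicities is round.}

\item[(III)]
{\em Let $V$ be a non-constant potential on a Zoll manifold. There are at most two
values of $c$ for which the $k$th cluster of $\Delta+cV$ has width $o(k^{-2})$.}
\end{itemize}

These results fall short of the questions of Yau and Zelditch as they were posed,
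which concern the single operator $\Delta$. The additional operators are used in
an essential way. They allow us to separate the powers of the coupling constant
and so to discard the quantum corrections due to the unknown metric. What remains
is an integral involving the index form of a closed geodesic, and its sign can be
controlled by a topological argument.

In Section \ref{sec:known} we collect the published results that are needed.
Section \ref{sec:mult} passes from multiplicities to clusters of width zero. In
Section \ref{sec:coupling} we compute the part of the splitting of a cluster that
is quadratic in $c$. Section \ref{sec:geodesic} produces, through each point, a
geodesic on which this quantity is non-negative, and this proves (III).
Statements (I) and (II) are deduced in Section \ref{sec:curvature}.

\section{On manifolds whose geodesics are closed}
\label{sec:known}

We identify vectors with covectors and write $SM$ for the unit sphere bundle. The
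geodesic with initial velocity $v\in SM$ is $\gamma_v$, and $X$ is the Hamiltonian
vector field of $|p|$, which generates the geodesic flow. The classical
pseudodifferential operators of order $m$ form the class $\Psi^m$. The principal
symbol $\sigma$ satisfies
\begin{equation}
\sigma\bigl(i[B,C]\bigr)=\{\sigma(B),\sigma(C)\}\,,\qquad
\{b,c\}=\partial_pb\cdot\partial_xc-\partial_xb\cdot\partial_pc\,.
\end{equation}
Besides this calculus and Weyl's law, we use the following propositions.

\begin{enumerate}
\item
Let $P\in\Psi^1$ be positive and self-adjoint with principal symbol $|p|$,
eigenvalues $\mu_l$ and orthonormal eigenfunctions $\psi_l$. Let $B\in\Psi^0$, and
suppose that no orbit meeting the microsupport of $B$ has a period in $(0,L]$. If
$\rho$ is a Schwartz function whose Fourier transform is supported in $[-L,L]$,
then as $\mu\rightarrow\infty$
\begin{equation}
\label{weyl}
\sum_l\rho(\mu-\mu_l)\|B\psi_l\|^2
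=\frac{\mu^{n-1}}{(2\pi)^n}\int_{\mathbb R}\rho\int_{SM}|\sigma(B)|^2
+O(\mu^{n-2})\,.
\end{equation}
See \cite{DG} and \cite[Section 29.1]{Hormander}.

\item
If $n\neq3$, a metric on $S^n$ whose geodesics are all closed is a Zoll metric
after rescaling \cite{GG,RW}. A Zoll metric on $S^n$ has the volume of the unit
sphere \cite{We74,Yang}.

\item
On a Zoll manifold there is a positive self-adjoint $A\in\Psi^1$ with principal
symbol $|p|$ such that
\begin{equation}
[A,\Delta]=0\,,\qquad\Delta-A^2\in\Psi^0\,,\qquad
{\rm spec}\,A\subset\alpha+\mathbb Z\,.
\end{equation}
The dimension $d_k$ of $E_k=\ker(A-k-\alpha)$ is asymptotic to
$(2\pi)^{-n}{\rm vol}(SM)k^{n-1}$. If $B\in\Psi^0$ commutes with $A$, then
\begin{equation}
\label{szego}
\frac1{d_k}{\rm tr}\,\bigl(B|_{E_k}\bigr)\rightarrow
\frac1{{\rm vol}(SM)}\int_{SM}\sigma(B)\,.
\end{equation}
See \cite{We77,CdV} and \cite[Section 29.2]{Hormander}.

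\item
The energy $\int_0^{2\pi}|\dot\beta|^2ds$ satisfies the Palais-Smale condition on
the space of $H^1$ loops $\beta$ in $M$ \cite{Klingenberg}. Consequently, if there
is no closed geodesic with energy in $(0,e)$, the negative gradient flow carries
any compact family of loops of energy less than $e$ to loops of arbitrarily small
energy.

\item
For each $n$ there are finitely many scalar invariants $V_1,\ldots,V_N$,
polynomial in the curvature tensor and its covariant derivatives, whose constancy
implies local homogeneity \cite{PTV}. A complete, simply connected, locally
homogeneous space is homogeneous \cite{Singer}. A homogeneous space whose
geodesics are simple closed curves of equal length is a compact symmetric space of
rank one \cite[Theorem 7.55]{Besse}.
\end{enumerate}

If $H-A^2$ is bounded and self-adjoint, the $k$th cluster of $H$ consists of those
eigenvalues which occupy the same places in the ordered spectrum as $(k+\alpha)^2$
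does for $A^2$. By the minimax principle they lie within a fixed distance of
$(k+\alpha)^2$, so the clusters are disjoint for large $k$. The width of a cluster
is the difference between its largest and smallest members.

In order to include one-forms, from now on we allow
\begin{equation}
H_c=\Delta+c\hat V\,,
\end{equation}
where $\hat V\in\Psi^0$ is any self-adjoint operator whose principal symbol is a
function $V(x)$ of position only. We prove (III) in this generality.

\section{Spherical multiplicities and the closing of geodesics}
\label{sec:mult}

Suppose that $M=S^n$ with $n\neq3$ and that $H_c$ has spherical multiplicities. We
show that, after rescaling, the metric is Zoll and $H_c$ is maximally degenerate.
For the Laplacian this is due to Zelditch \cite{Ze96}. The first step follows an
idea of Helton \cite{Helton}.

Add a constant to make $H_c$ positive and let $P$ be its square root. By Weyl's
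law and (\ref{mult}), the number of distinct eigenvalues of $P$ below $\mu$ is at
most $D\mu$ for some constant $D$ and all large $\mu$. Choose a real Schwartz
function $\chi\neq0$ with Fourier transform supported in $[-\frac12,\frac12]$, and
then a number $a>0$ so large that
\begin{equation}
\rho_0(t)=(a^2-t^2)\chi(t)^2
\end{equation}
has positive integral. The Fourier transform of $\rho_0$ is supported in $[-1,1]$,
and $\rho_0(t)\leq0$ for $|t|\geq a$.

Suppose that some $v\in SM$ has no period in $(0,L]$. The same holds on a
neighbourhood of $v$, because periods are bounded below. We may therefore apply
(\ref{weyl}) with $\rho(t)=\rho_0(Lt)$ and $\sigma(B)(v)\neq0$. The sum is positive
for all large $\mu$, so every interval $(\mu-a/L,\mu+a/L)$ with $\mu$ large
contains an eigenvalue of $P$. This requires $L\leq2aD$. Hence every geodesic is
closed.

By proposition 2 we can rescale the metric so that it is Zoll and has the volume
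of the unit sphere. Multiplying $H_c$ by the corresponding constant does not affect
its multiplicities, and replaces $\hat V$ by a constant multiple. Proposition 3 now
gives
\begin{equation}
d_k\sim\frac{2k^{n-1}}{(n-1)!}\,.
\end{equation}
If the $j$th distinct eigenvalue lies in the $k$th cluster, a comparison of the
partial sums of the $m_j$ and the $d_k$ shows that $j\sim k$, and hence
$m_j\sim d_k$. For large $k$ there is room for only one distinct eigenvalue in the
cluster, as was to be shown.

\section{The splitting of a cluster as a function of the coupling constant}
\label{sec:coupling}

In this section and the next, $M$ is any Zoll manifold. We assume that the clusters
of $H_c$ have width $o(k^{-2})$ for three distinct values $c_1,c_2,c_3$. By
subtracting a constant from $\hat V$ we arrange that $\int_MV=0$. To prove (III) we
have to show that $V=0$.

\begin{enumerate}
\item
{\em The normal form}

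We use Weinstein's averaging method \cite{We77}. For $Y\in\Psi^m$ put
\begin{equation}
\overline Y=\frac1{2\pi}\int_0^{2\pi}e^{isA}Ye^{-isA}\,ds\,.
\end{equation}
This operator commutes with $A$. By Egorov's theorem it lies in $\Psi^m$, and its
principal symbol is the average of $\sigma(Y)$ along the orbits of $X$.

Let $Y\in\Psi^m$ be self-adjoint with $\overline Y=0$. Since the flow is periodic,
the equation $2|p|X\tau=\sigma(Y)$ has a smooth real solution $\tau$, homogeneous
of degree $m-1$. Take a self-adjoint $T$ with this principal symbol and replace it
by $T-\overline T$, which does not alter $X\tau$. Then $Y-i[\Delta,T]$ lies in
$\Psi^{m-1}$, is self-adjoint and again has zero average. The step can therefore be
repeated. In particular there is a self-adjoint $T\in\Psi^{-1}$ such that
\begin{equation}
\label{T}
i[\Delta,T]=\hat V-\overline{\hat V}\pmod{\Psi^{-3}}\,.
\end{equation}
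Each commutator with $T$ lowers the order by two, and so
\begin{equation}
e^{icT}H_ce^{-icT}=\Delta+c\overline{\hat V}+c^2Y\pmod{\Psi^{-3}}\,,
\end{equation}
where now
\begin{equation}
\label{Y}
Y=\frac i2\left[T,\hat V+\overline{\hat V}\right]\in\Psi^{-2}\,.
\end{equation}
Choose a self-adjoint $T'\in\Psi^{-3}$ with $i[\Delta,T']=Y-\overline Y$ modulo
$\Psi^{-3}$ and conjugate by $e^{ic^2T'}$. We find that $H_c$ is unitarily
equivalent to $N_c+Q_c$, where $Q_c\in\Psi^{-3}$ is self-adjoint and
\begin{equation}
\label{N}
N_c=\Delta+c\overline{\hat V}+c^2\overline Y\,.
\end{equation}
The three coefficients in (\ref{N}) commute with $A$ and are independent of $c$.

\item
{\em Separation of the powers of $c$}

For fixed $c$ there is a constant $C$ such that $-CA^{-3}\leq Q_c\leq CA^{-3}$. The
ordered eigenvalues of $H_c$ thus lie between those of $N_c-CA^{-3}$ and
$N_c+CA^{-3}$. These two operators commute with $A$, and for large $k$ their $k$th
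clusters are their spectra on $E_k$. The $k$th cluster of $H_c$ therefore agrees
with the spectrum of $N_c|_{E_k}$ to within $O(k^{-3})$.

It follows that the trace-free part of $N_c|_{E_k}$ has norm $o(k^{-2})$ for
$c=c_1,c_2,c_3$. It is a quadratic polynomial in $c$, so by Lagrange interpolation
each of its coefficients has norm $o(k^{-2})$. Let $B$ be either of the
self-adjoint operators $\overline{\hat V}$ and $A^2\overline Y$, both of order
zero. The trace-free part of $B|_{E_k}$ tends to zero in norm, and hence
\begin{equation}
\frac1{d_k}{\rm tr}\,\bigl(B^2|_{E_k}\bigr)
-\left(\frac1{d_k}{\rm tr}\,\bigl(B|_{E_k}\bigr)\right)^2\rightarrow0\,.
\end{equation}
By (\ref{szego}), $\sigma(B)$ has variance zero on $SM$. That is, both
$\sigma(\overline{\hat V})$ and $\sigma(\overline Y)$ are constant on $SM$.

\item
{\em The coefficient of $c^2$}

The first of these constants is the mean value of $V$, which is zero. Thus
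$\overline{\hat V}\in\Psi^{-1}$, and it makes no contribution to $\sigma(Y)$.
According to (\ref{T}),
\begin{equation}
\label{w}
\sigma(T)=\frac w{2|p|}\,,\qquad Xw=V\,,
\end{equation}
where $w$ is homogeneous of degree zero. For $v\in SM$, let $y(v)$ be the gradient
of $w$ along the unit sphere containing $v$, and let $f(v)$ be the component of
$\nabla V$ normal to $v$. On $SM$ we have $2\partial_p\sigma(T)=y-wv$, and
(\ref{Y}) gives
\begin{equation}
4\sigma(Y)=\langle y,f\rangle-w\,XV\,.
\end{equation}
Integrating along $\gamma_v$ and using $Xw=V$, we obtain
$8\pi\sigma(\overline Y)=G$ on $SM$, where
\begin{equation}
\label{G}
G(v)=\int_{\gamma_v}\Bigl(V^2+\langle y,f\rangle\Bigr)\,ds\,.
\end{equation}

The constant value of $G$ is found by averaging over $SM$. On each unit sphere,
$XV=\langle\nabla V,v\rangle$ is a spherical harmonic of degree one, with gradient
$f$ and eigenvalue $n-1$. Therefore
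\begin{equation}
\int_{SM}\langle y,f\rangle=(n-1)\int_{SM}w\,XV=-(n-1)\int_{SM}V^2\,,
\end{equation}
and for every $v$
\begin{equation}
\label{sign}
G(v)=\frac{2\pi(2-n)}{{\rm vol}(M)}\int_MV^2\leq0\,.
\end{equation}

Next we relate $y$ to $f$. Let $h$ be the normal component of the horizontal
gradient of $w$. A normal Jacobi field along $\gamma_v$ satisfies $J''+RJ=0$, where
$R$ is the curvature operator of the geodesic. Differentiating (\ref{w}) along the
corresponding variation of $\gamma_v$ gives
\begin{equation}
\frac d{ds}\Bigl(\langle h,J\rangle+\langle y,J'\rangle\Bigr)
=\langle f,J\rangle\,.
\end{equation}
The values of $J$ and $J'$ at any one point are arbitrary, so $h=-y'$ and
$h'-Ry=f$. In other words,
\begin{equation}
\label{jacobi}
{\cal J}_vy=f\,,\qquad{\cal J}_v=-\frac{D^2}{ds^2}-R\,,
\end{equation}
where the Jacobi operator ${\cal J}_v$ acts on $2\pi$-periodic normal fields along
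$\gamma_v$.
\end{enumerate}

As a check, take $V=x_3$ on the unit two-sphere, and let $\theta$ be the angle
between the $x_3$-axis and the axis of the geodesic. Then $f=\cos\theta$ and
$y=-\cos\theta$ up to a Jacobi field, so that
$\sigma(\overline Y)=(1-3\cos^2\theta)/8$ on $SM$. This is the leading term of the
quadratic Stark effect for the rigid rotor. On round spheres $G$ is, up to a
factor, the second band invariant studied in \cite{Gu81,Uribe}.

\section{A geodesic on which the quadratic term is non-negative}
\label{sec:geodesic}

The operator ${\cal J}_v$ may have negative eigenvalues, so the second term in
(\ref{G}) has no fixed sign. Let $Z_v$ be the $L^2$ projection of the field $f$
along $\gamma_v$ onto the sum of the negative eigenspaces of ${\cal J}_v$. We claim
that {\em at every point $x\in M$ there is a unit vector $v$ with $Z_v=0$.}

The proof uses the closed $n$-dimensional manifold
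\begin{equation}
\Sigma_x=\bigl(S_xM\times\mathbb R/2\pi\mathbb Z\bigr)\big/\,(v,s)\sim(-v,-s)
\end{equation}
and the map $F_x:\Sigma_x\rightarrow M$ given by $F_x(v,s)=\gamma_v(s)$. Maps of
this kind go back to Samelson; see \cite[Chapter 7]{Besse}. We compute the degree
of $F_x$ modulo two in two ways.

\begin{enumerate}
\item
{\em The degree is odd}

If the geodesics are simple, a point $z\neq x$ close to $x$ is a regular value with
exactly one preimage, and there is nothing more to prove. In general we must show
that self-intersections contribute an even number of preimages.

Let $\Sigma$ be the bundle over $M$ with fibres $\Sigma_x$, and put
\begin{equation}
F:\Sigma\rightarrow M\times M\,,\qquad F(v,s)=(\gamma_v(0),\gamma_v(s))\,.
\end{equation}
A pair $(x,z)$ is a regular value of $F$ exactly when $z$ is a regular value of
$F_x$, so $F$ and all the $F_x$ have the same degree. For small $\delta$, let $U$
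be the set of pairs at distance less than $\delta$. Then $F^{-1}(U)$ is the
disjoint union of the open set $\Sigma^0=\{|s|<\delta\}$ and another open set
$\Sigma^1$. Each point of $U$ off the diagonal has exactly one preimage in
$\Sigma^0$, and this preimage is regular.

The involution $(v,s)\mapsto(\dot\gamma_v(s),-s)$ of $\Sigma$ covers the exchange
of the factors of $M\times M$. It acts freely on $\Sigma^1$, since
$\dot\gamma_v(s)=v$ only for $s=0$ and $\dot\gamma_v(s)=-v$ never occurs. Write the
points of $U$ as $(\exp_m(-u),\exp_mu)$ with $|u|<\delta/2$, and fix a regular
value $m$ of the resulting midpoint map on $\Sigma^1$. Its preimage is an
$n$-manifold with a free involution, on which $u$ is a proper odd map to a ball in
$T_mM$. Such a map is a section of a vector bundle over the quotient manifold, so a
small compactly supported odd perturbation makes $0$ a regular value. The zeros
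then occur in pairs, and hence this map has even degree. A generic pair with
midpoint $m$ therefore has an even number of preimages in $\Sigma^1$ and one in
$\Sigma^0$. The degree of $F$ is odd.

\item
{\em If the claim fails, the degree is even}

Every normal Jacobi field is periodic, so $\ker{\cal J}_v$ has the constant
dimension $2n-2$. The negative eigenvalues consequently stay away from zero, and
$Z_v(s)$ is smooth in $(v,s)$. Reversal of the geodesic preserves both $f$ and the
Jacobi operator, which gives
\begin{equation}
Z_{-v}(s)=Z_v(-s)\,.
\end{equation}
Suppose that $Z_v\neq0$ for all $v\in S_xM$. The loops
\begin{equation}
\beta_v(s)=\exp_{\gamma_v(s)}\bigl(\epsilon Z_v(s)\bigr)
\end{equation}
satisfy $\beta_{-v}(s)=\beta_v(-s)$ and have energy
\begin{equation}
2\pi+\epsilon^2\int_0^{2\pi}\langle Z_v,{\cal J}_vZ_v\rangle\,ds+O(\epsilon^3)\,.
\end{equation}
For small $\epsilon>0$ this is less than $2\pi$ for all $v\in S_xM$. No closed
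geodesic has energy in $(0,2\pi)$, so by proposition 4 the gradient flow deforms
the family to one consisting of arbitrarily short loops. We then contract each
short loop $\beta$ radially to the point $\beta(0)$.

Both deformations commute with reversal of loops. They therefore define a homotopy
of $F_x$, through maps on $\Sigma_x$, to a map independent of $s$. This last map
factors through the projective space $S_xM/\pm$ of dimension $n-1$, and so has
degree zero modulo two.
\end{enumerate}

The contradiction proves the claim. Now let $x$ be any point and choose
$v\in S_xM$ with $Z_v=0$. By (\ref{jacobi}), $y$ is also orthogonal to the negative
eigenspaces of ${\cal J}_v$, whence
\begin{equation}
\int_{\gamma_v}\langle y,f\rangle\,ds
=\int_{\gamma_v}\langle y,{\cal J}_vy\rangle\,ds\geq0\,.
\end{equation}
Together with (\ref{G}) and (\ref{sign}) this gives
\begin{equation}
\int_{\gamma_v}V^2\,ds\leq G(v)\leq0\,.
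\end{equation}
In particular $V(x)=0$. Since $x$ was arbitrary, (III) is proved.

\section{Potentials constructed from the curvature}
\label{sec:curvature}

It remains to apply (III) to the operators in (I) and (II). There are three cases.

\begin{enumerate}
\item
{\em Functions on the two-sphere}

Suppose that $\Delta+cK$ has spherical multiplicities for three values of $c$. By
Section \ref{sec:mult}, the metric is Zoll after rescaling and the three operators
are maximally degenerate. By (III), $K$ is constant.

\item
{\em One-forms on the two-sphere}

The operators (\ref{three}) are $\Delta_1+cK$ with $c=0,-1,-2$, where $\Delta_1$ is
the Hodge Laplacian. They preserve the forms of types $(1,0)$ and $(0,1)$, which
are exchanged by complex conjugation. Under the hypothesis of (I), each therefore
has multiplicities $3,5,7,\ldots$ on forms of type $(1,0)$. Put
\begin{equation}
{\cal U}=\sqrt2\,\partial\,\Delta^{-1/2}\,,\qquad\hat V={\cal U}^*K{\cal U}\,,
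\end{equation}
where $\Delta^{-1/2}$ is taken to vanish on the constants. There are no harmonic
one-forms on $S^2$, so ${\cal U}$ maps the functions of mean zero unitarily onto
the forms of type $(1,0)$, and $\Delta_1{\cal U}={\cal U}\Delta$. Apart from one
eigenvalue belonging to the constants, $\Delta+c\hat V$ thus has the same spectrum
as $\Delta_1+cK$ on these forms, and it has spherical multiplicities. The operator
$\hat V\in\Psi^0$ is self-adjoint with principal symbol $K$. Section
\ref{sec:mult} and (III) again show that $K$ is constant, which completes the proof
of (I).

\item
{\em Manifolds of arbitrary dimension}

Take the invariants $V_1,\ldots,V_N$ of proposition 5. Suppose that $M$ is a simply
connected Zoll manifold on which $\Delta$ and the $\Delta\pm V_i$ are maximally
degenerate. Applying (III) with $c=-1,0,1$ shows that every $V_i$ is constant, so
$M$ is homogeneous.

The Killing vectors of a homogeneous space span each tangent space, and their inner
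products with the velocity of a geodesic are constants of the motion. A geodesic
which returns to a point therefore returns with the same velocity. Hence all the
geodesics are simple, and by proposition 5, $M$ is a compact symmetric space of
rank one.

For a metric on $S^n$ with $n\neq3$, Section \ref{sec:mult} reduces the hypothesis
of spherical multiplicities to the one just treated. The only such symmetric space
diffeomorphic to $S^n$ is the round sphere. This proves (II).
\end{enumerate}

\section{Conclusion}

We have shown that on a Zoll manifold a non-constant potential is compatible with
maximal degeneracy for at most two values of its coupling constant. Taking the
potential to be the curvature, we find that the round two-sphere is determined
among all smooth metrics by the multiplicities of three natural operators, without
knowledge of any eigenvalue. A finite list of operators likewise characterises the
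compact symmetric spaces of rank one among simply connected Zoll manifolds.

The proof uses only the coefficients of $c$ and $c^2$ in (\ref{N}). Yau's original
question concerns the coefficient of $c^0$, whose leading part on surfaces was
computed in \cite{Ze97}. It is not of the form (\ref{G}), and the argument of
Section \ref{sec:geodesic} does not apply to it.

\begin{thebibliography}{99}

\bibitem{Besse} A.~L.~Besse, {\em Manifolds all of whose Geodesics are Closed},
Springer, Berlin, 1978.

\bibitem{Gu76} V.~Guillemin, The Radon transform on Zoll surfaces,
{\em Adv.\ Math.} {\bf 22} (1976) 85--119.

\bibitem{We77} A.~Weinstein, Asymptotics of eigenvalue clusters for the Laplacian
plus a potential, {\em Duke Math.\ J.} {\bf 44} (1977) 883--892.

\bibitem{CdV} Y.~Colin de Verdi\`ere, Sur le spectre des op\'erateurs elliptiques
\`a bicaract\'eristiques toutes p\'eriodiques, {\em Comment.\ Math.\ Helv.}
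{\bf 54} (1979) 508--522.

\bibitem{Yau} S.-T.~Yau, Open problems in geometry, {\em Proc.\ Sympos.\ Pure
Math.} {\bf 54}, Part 1 (1993) 1--28.

\bibitem{Ze96} S.~Zelditch, Maximally degenerate Laplacians, {\em Ann.\ Inst.\
Fourier} {\bf 46} (1996) 547--587.

\bibitem{Engman} M.~Engman, New spectral characterization theorems for $S^2$,
{\em Pacific J.\ Math.} {\bf 154} (1992) 215--229.

\bibitem{Ze97} S.~Zelditch, Fine structure of Zoll spectra, {\em J.\ Funct.\
Anal.} {\bf 143} (1997) 415--460.

\bibitem{Ze14} S.~Zelditch, Gaussian beams on Zoll manifolds and maximally
degenerate Laplacians, arXiv:1404.2906.

\bibitem{Gu78} V.~Guillemin, Some spectral results for the Laplace operator with
potential on the $n$-sphere, {\em Adv.\ Math.} {\bf 27} (1978) 273--286.

\bibitem{Widom} H.~Widom, The Laplace operator with potential on the 2-sphere,
{\em Adv.\ Math.} {\bf 31} (1979) 63--66.

\bibitem{Gu81} V.~Guillemin, Band asymptotics in two dimensions,
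{\em Adv.\ Math.} {\bf 42} (1981) 248--282.

\bibitem{Patodi} V.~K.~Patodi, Curvature and the fundamental solution of the heat
operator, {\em J.\ Indian Math.\ Soc.} {\bf 34} (1970) 269--285.

\bibitem{DG} J.~J.~Duistermaat and V.~Guillemin, The spectrum of positive elliptic
operators and periodic bicharacteristics, {\em Invent.\ Math.} {\bf 29} (1975)
39--79.

\bibitem{Hormander} L.~H\"ormander, {\em The Analysis of Linear Partial
Differential Operators IV}, Springer, Berlin, 1985.

\bibitem{GG} D.~Gromoll and K.~Grove, On metrics on $S^2$ all of whose geodesics
are closed, {\em Invent.\ Math.} {\bf 65} (1981) 175--177.

\bibitem{RW} M.~Radeschi and B.~Wilking, On the Berger conjecture for manifolds
all of whose geodesics are closed, {\em Invent.\ Math.} {\bf 210} (2017) 911--962.

\bibitem{We74} A.~Weinstein, On the volume of manifolds all of whose geodesics are
closed, {\em J.\ Differential Geom.} {\bf 9} (1974) 513--517.

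\bibitem{Yang} C.~T.~Yang, Odd-dimensional wiedersehen manifolds are spheres,
{\em J.\ Differential Geom.} {\bf 15} (1980) 91--96.

\bibitem{Klingenberg} W.~Klingenberg, {\em Lectures on Closed Geodesics},
Springer, Berlin, 1978.

\bibitem{PTV} F.~Pr\"ufer, F.~Tricerri and L.~Vanhecke, Curvature invariants,
differential operators and local homogeneity, {\em Trans.\ Amer.\ Math.\ Soc.}
{\bf 348} (1996) 4643--4652.

\bibitem{Singer} I.~M.~Singer, Infinitesimally homogeneous spaces, {\em Comm.\
Pure Appl.\ Math.} {\bf 13} (1960) 685--697.

\bibitem{Uribe} A.~Uribe, Band invariants and closed trajectories on $S^n$,
{\em Adv.\ Math.} {\bf 58} (1985) 285--299.

\end{thebibliography}

\end{document}
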